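\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,bbm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assA}{Assumption A}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

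\begin{document}

\title{On the complexity of equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binder, He, Li, and Zhang proved that the equilibrium state of a computable H\"older potential for a computable, open, topologically exact, distance-expanding map is computable. We show that it can be sampled exactly, and that $n$ bits of a sample cost $O(n)$ evaluations of the potential and of the inverse branches. This order is optimal. For polynomial-time data the sampler runs in polynomial time, with no H\"older assumption. We also obtain a sampler with error $2^{-n}$ and $O(n)$ evaluations for every rational map and every hyperbolic H\"older potential. Randomness is essential: on the $d$-torus, deterministic algorithms need on the order of $(2^n\sqrt n)^{d/\alpha}$ values of an $\alpha$-H\"older potential, and integration against an equilibrium state can be $\#\mathrm{P}$-hard.
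\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Once an object of analysis is known to be computable, the next question is what $n$ digits of it cost. For measures the answer depends on what is asked. Friedman \cite{Fr84} showed that integrating a polynomial-time function against Lebesgue measure is as hard as counting the solutions of a Boolean formula (see also \cite{Ko91}). Yet $n$ coin tosses produce $n$ digits of a Lebesgue-random point. We show that equilibrium states behave like Lebesgue measure in both respects.

\head{Algorithms for equilibrium states.}

Binder, Braverman, Rojas, and Yampolsky \cite{BBRY11} proved that the measure of maximal entropy of a rational map is computable. Binder, He, Li, and Zhang \cite[Theorem~A]{BHLZ23} proved the same for equilibrium states of H\"older potentials over distance-expanding maps. Later, Binder, He, Li, and Shi \cite{BHLS25} gave general criteria, which they applied to Misiurewicz--Thurston rational maps, and Hedges \cite{He26} treated coded shifts. The last three works show that the set of equilibrium states is recursively compact and then locate its only point by exhaustive search. They give no bound on the cost.

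The measure of maximal entropy of a rational map can be sampled by random backward iteration \cite{HT03}. For a general potential, the transition probabilities of the backward chain involve the leading eigenfunction of the transfer operator. Wormell \cite{Wo23} approximates this eigenfunction for analytic one-dimensional systems and then runs the chain. For H\"older data, $n$ digits of the eigenfunction depend on exponentially many values of the potential. Our algorithms never compute it to high precision.

\head{Statement of main results.}

We begin with the hypotheses of \cite[Theorem~A]{BHLZ23}.

\begin{assA}\
\begin{enumerate}
\item[(i)] $(X,\rho,\cS)$ is a recursively compact computable metric space.
\item[(ii)] The potential $\varphi\colon X\to\R$ is H\"older continuous.
\item[(iii)] The continuous map $T\colon X\to X$ is open, topologically exact, and distance-expanding.
\item[(iv)] $T$ and $\varphi$ are computable.
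\end{enumerate}
\end{assA}

An \emph{evaluation of precision $p$} returns, to within $2^{-p}$, the value at an ideal point of $\varphi$ or of a local inverse branch of $T$ (Definition~\ref{d:eval}). An \emph{$n$-bit sampler} for a measure $\mu$ is a randomized computation that always halts and outputs an ideal point whose law is within $2^{-n}$ of $\mu$ in the Wasserstein--Kantorovich metric $W_\rho$. An \emph{exact sampler} almost surely prints ideal points $s_1,s_2,\dots$ with $\rho(s_n,x)<2^{-n}$, where $x$ is a random point of law exactly $\mu$.

\begin{thmx}\label{t:A}
Under Assumption~A, the equilibrium state has an exact sampler with the following property for some constant $C$. For all $n,t\in\N$, with probability at least $1-2^{-t}$, the points $s_1,\dots,s_n$ are printed after at most $C(n+t)$ coin tosses and evaluations, each evaluation having precision at most $C(n+t)$.

In particular, there is an $n$-bit sampler that uses $O(n)$ coin tosses and evaluations in every run.
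\end{thmx}

Running the $n$-bit sampler on all outcomes of its coins gives a finitely supported rational measure within $2^{-n}$ of the equilibrium state. So Theorem~\ref{t:A} contains \cite[Theorem~A]{BHLZ23}. For polynomial-time data (Definition~\ref{d:poly}) the H\"older hypothesis can be dropped.

\begin{thmx}\label{t:B}
Suppose that Assumption~A~(i), (iii), and~(iv) hold and that the data are polynomial-time. Then the equilibrium state is unique. It has an exact sampler that, with probability at least $1-2^{-t}$, prints $s_1,\dots,s_n$ in time polynomial in $n+t$. Hence it has an $n$-bit sampler running in time polynomial in $n$.
\end{thmx}

\head{Rational maps.}

The linear bound does not require uniform expansion. Let $f$ be a rational map with Julia set $\cJ$. A potential $\varphi$ is \emph{hyperbolic} if $\sup_{\cJ}S_k\varphi<kP(f|_{\cJ},\varphi)$ for some $k\in\N$, where $S_k\varphi$ is the Birkhoff sum and $P$ is the pressure. A hyperbolic H\"older potential has a unique equilibrium state on $\cJ$ \cite{DU91,Pr90}.

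\begin{thmx}\label{t:C}
Let $f$ be any rational map of degree at least $2$, and let $\varphi\colon\hC\to\R$ be a hyperbolic H\"older potential. There is an algorithm which, given $n$ and oracles for $\varphi$ and for the coefficients of $f$, is an $n$-bit sampler for the equilibrium state. It evaluates $\varphi$ at $O(n)$ points and solves $O(n)$ equations $f(z)=y$, all with precision $O(n)$. It runs in time polynomial in $n$.
\end{thmx}

Here $\cJ$ may contain critical, parabolic, or Cremer points, and it may be non-computable. For hyperbolic maps and for Misiurewicz--Thurston maps, every H\"older potential is hyperbolic \cite{IR12}. Thus the equilibrium states of rational maps computed in \cite{BHLZ23,BHLS25} are covered. Unlike Theorem~\ref{t:A}, Theorem~\ref{t:C} does not assert exactness, and its algorithm contains finitely many constants depending on $f$ and $\varphi$ that we do not compute.

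\head{Lower bounds.}

The order $n$ in Theorem~\ref{t:A} cannot be lowered by algorithms that see the map only through evaluations.

\begin{thmx}\label{t:D}
There are a locally constant potential and a family of maps on $\{0,1\}^{\N_0}$, all satisfying Assumption~A with the same constants, such that the following holds for all large $n$. An algorithm that is an $n$-bit sampler for every member of the family needs, in the worst case, at least $\lfloor n/3\rfloor$ evaluations and at least $\lfloor n/3\rfloor$ coin tosses. This remains true if it may also evaluate $T$.
\end{thmx}

Deterministic computation is much more expensive. Call a family of functions $u_w\colon X\to[-1,1]$, indexed by binary strings, \emph{feasible} if $u_w$ is $2^{\mathrm{poly}(|w|)}$-Lipschitz and can be evaluated at ideal points in polynomial time, uniformly in $w$.

\begin{thmx}\label{t:E}\
\begin{enumerate}
\item[(i)] Let $T(x)=2x$ on $\R^d/\Z^d$ and let $\alpha\in(0,1]$ be rational. Consider the computable potentials whose supremum norm and $\alpha$-H\"older constant are at most $1$. The least worst-case number of evaluations of the potential with which a deterministic algorithm can find the equilibrium state to within $2^{-n}$ is comparable to $(2^n\sqrt n)^{d/\alpha}$.
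\item[(ii)] In the setting of Theorem~\ref{t:B}, let $\mu$ be the equilibrium state. For every feasible family, $\int u_w\,\mathrm d\mu$ can be found to within $2^{-n}$ in time polynomial in $|w|+n$ with a $\#\mathrm P$ oracle. This problem is $\#\mathrm P$-hard for $T(x)=3x$ on $\R^2/\Z^2$, some polynomial-time $C^\infty$ potential, and some feasible family.
\end{enumerate}
\end{thmx}

\head{Strategy of the proofs.}

Theorem~\ref{t:A} is uniform in the same data as \cite[Theorem~1.1]{BHLZ23}.

\begin{theorem}\label{t:main}
A single algorithm outputs the sampler and the constant $C$ of Theorem~\ref{t:A} when it is given
\begin{enumerate}
\item[(i)] an algorithm producing arbitrarily fine nets of $X$;
\item[(ii)] algorithms computing $T$ and $\varphi$;
\item[(iii)] a rational H\"older exponent and a rational H\"older constant of $\varphi$;
\item[(iv)] rational constants $\eta,\lambda,\xi$ satisfying \eqref{e:exp}.
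\end{enumerate}
\end{theorem}

To prove this, we write the equilibrium state as the image of a Gibbs measure on a full shift. We sample that measure letter by letter with the lazy recursion that Anand and Jerrum \cite{AJ22} invented for nearest-neighbor spin systems. Our interaction has infinite range, so each step examines a neighborhood of random size, as in the Kalikow-type decompositions of \cite{CFF02,GLO10}. The first of those works needs the transition probabilities as input, and the second needs a weak interaction. We need neither.

Theorem~\ref{t:C} uses a different method. We construct an explicit metric on $\cJ$, singular along the critical orbits, for which the transfer operator has a spectral gap on Lipschitz functions. The area estimates behind this go back to Lyubich \cite{Ly83}. Exponential convergence itself is due to Haydn \cite{Ha99}, and gaps on other spaces appear in \cite{MS00,BD24}. Since our metric is cheap to compute, the gap provides contracting couplings that the algorithm can find. With these we turn the eigenvalue equation into a subcritical branching process whose output is a bounded unbiased estimate of the eigenfunction. Branching representations of nonlinear equations \cite{Mc75} and unbiased estimation by coupling \cite{GR14} are the models for this step.

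We make no attempt to optimize constants, and those we obtain are large.

\head{Structure of the paper.}

Sections~\ref{s:tf} and~\ref{s:ca} collect background and fix the cost model. Section~\ref{s:exact} proves Theorems~\ref{t:A}, \ref{t:B}, and~\ref{t:main}. Section~\ref{s:rat} proves Theorem~\ref{t:C}, and Section~\ref{s:lower} proves Theorems~\ref{t:D} and~\ref{t:E}.

\section{Preliminaries on thermodynamic formalism}\label{s:tf}

\subsection{Notations}
We write $\N_0=\N\cup\{0\}$, $S_k\varphi=\sum_{j<k}\varphi\circ T^j$, and $\cL_\varphi u(x)=\sum_{Ty=x}e^{\varphi(y)}u(y)$. The distance $W_\rho(\mu,\mu')$ is the supremum of $|\int u\,\mathrm d\mu-\int u\,\mathrm d\mu'|$ over $1$-Lipschitz functions $u$. The letters $C$ and $c$ denote positive constants that depend on the system and may change from line to line.

\subsection{Distance-expanding maps}
An open distance-expanding map has constants $\eta,\xi>0$ and $\lambda>1$ such that
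\begin{equation}\label{e:exp}
\rho(Tx,Ty)\ge\lambda\rho(x,y)\ \text{ if }\rho(x,y)\le2\eta,\qquad B(Tx,\xi)\subseteq T(B(x,\eta)).
\end{equation}
We decrease $\xi$ so that $\xi\le\min\{\eta/2,1/32\}$. For $y\in T^{-k}(z)$ there is a $\lambda^{-k}$-Lipschitz inverse branch $T_y^{-k}$ on $B(z,\xi)$ sending $z$ to $y$. For $z'\in B(z,\xi)$, the map $y\mapsto T_y^{-k}(z')$ is a bijection from $T^{-k}(z)$ to $T^{-k}(z')$. See \cite[Section~4.1]{PU10}.

We consider potentials for which there are $a_0,b_0,1/\gamma\in\N$ with $\sup\varphi-\inf\varphi\le a_0$ and
\begin{equation}\label{e:mod}
|\varphi(x)-\varphi(y)|\le\omega_k\coloneqq a_0\,2^{-\lfloor k^\gamma/b_0\rfloor}\quad\text{whenever }\rho(x,y)\le2^{-k}.
\end{equation}
H\"older potentials satisfy this with $\gamma=1$. Note that $\omega_k\ge2^{-k}$.

\begin{prop}[\cite{Wa78,FJ01}]\label{p:rpf}
Let $T$ be an open, topologically exact, distance-expanding map of a compact metric space. Suppose that the modulus of continuity of $\varphi$ is summable over the scales $2^{-k}$, and put $P=P(T,\varphi)$. There are a continuous $h>0$ and a probability measure $m_\varphi$ such that $e^{-kP}\cL_\varphi^ku\to h\int u\,\mathrm dm_\varphi$ uniformly for each $u\in C(X)$. The measure $\mu=h\,m_\varphi$ is the unique equilibrium state.
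\end{prop}

Consequently, for all $u\in C(X)$ and $x\in X$,
\begin{equation}\label{e:limit}
\int u\,\mathrm d\mu=\lim_{j,k\to\infty}\frac{\cL_\varphi^j(u\,\cL_\varphi^k\one)(x)}{\cL_\varphi^{j+k}\one(x)}.
\end{equation}

\subsection{Gibbs measures on a full shift}\label{ss:gibbs}
Let $A$ be a finite alphabet and $\sigma$ the shift. Suppose that $\psi\colon A^{\N_0}\to\R$ varies by at most $v_k$ on each cylinder of length $k\ge1$, where $(v_k)$ is nonincreasing and summable. Put
\[
R_j\coloneqq\sum_{k>j}v_k .
\]
We regard $\psi$ as a function on $A^\Z$, and we extend its equilibrium state to a shift-invariant measure $\nu$ on $A^\Z$.

For finite $W\subset\Z$, $w\in A^W$, and $x\in A^\Z$, let $x^w$ be the configuration equal to $w$ on $W$ and to $x$ elsewhere. Define a probability vector on $A^W$ by
\[
\Gamma_W(w\mid x)\ \propto\ \exp\sum_{i\in\Z}\bigl(\psi(\sigma^ix^w)-\psi(\sigma^ix)\bigr).
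\]
These kernels are positive and continuous, and $\Gamma_{W'}\Gamma_W=\Gamma_{W'}$ for $W\subseteq W'$.

The classical Dobrushin--Lanford--Ruelle (DLR) property says that $\Gamma_W(\cdot\mid x)$ is the conditional law under $\nu$ of the letters in $W$ given all the others. To see it here, fix the letters outside $[-k,k)$ and weight configurations by $\exp\sum_{-k\le i<k}\psi\circ\sigma^i$. These measures converge to $\nu$ by \eqref{e:limit}, and their conditional laws on $W$ converge uniformly to $\Gamma_W$.

\section{Preliminaries on Computable Analysis}\label{s:ca}

We use the terminology of \cite[Section~3]{BHLZ23}. In particular, the points of $\cS$ are called ideal, and recursive compactness lets us semi-decide whether finitely many ideal balls cover $X$. Randomized algorithms have access to independent fair coins.

\begin{definition}\label{d:eval}
An \emph{evaluation of precision $p$} is one of the following operations.
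\begin{enumerate}
\item[(i)] Given $s\in\cS$, return a rational within $2^{-p}$ of $\varphi(s)$.
\item[(ii)] Given $s,t\in\cS$ such that $B(t,\eta)$ contains a preimage $y$ of $s$, return an ideal point within $2^{-p}$ of $y$.
\end{enumerate}
\end{definition}

By \eqref{e:exp}, the point $y$ in (ii) is unique, and any ideal point $u\in B(t,\eta)$ with $\rho(Tu,s)<2^{-p}$ is a valid answer. So (ii) can be carried out from an algorithm for $T$, even when $s$ is only a computable point. For a Lipschitz map of a torus or a shift space, successive refinement of a local grid reduces (ii) to $O(p)$ evaluations of $T$.

\begin{definition}\label{d:poly}
The data are \emph{polynomial-time} if the following hold.
\begin{enumerate}
\item[(i)] Evaluations take time polynomial in $p$ and in the length of their arguments, and their answers have length polynomial in $p$.
\item[(ii)] For some polynomial $q$, the inequality $\rho(x,y)\le2^{-q(p)}$ implies $|\varphi(x)-\varphi(y)|\le2^{-p}$.
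\end{enumerate}
\end{definition}

Condition (ii) holds for every function that is polynomial-time computable in the usual sense, since the machine reads only polynomially many digits of its argument \cite{Ko91}. It implies \eqref{e:mod} for suitable $a_0,b_0,\gamma$.

\begin{lemma}\label{l:pre}
From a computable point $z$ one can compute a list of $T^{-1}(z)$ without repetitions.
\end{lemma}

\begin{proof}
Enumerate the ideal points $t$ with $\rho(Tt,z)<\xi$. Each determines a computable preimage of $z$ in $B(t,\eta)$, and all preimages arise in this way. Two preimages are equal or more than $2\eta$ apart, so repetitions can be detected. The list is complete exactly when the $\eta$-balls about its points, together with the open set $\{x:\rho(Tx,z)>0\}$, cover $X$. This is semi-decidable.
\end{proof}

\section{Exact sampling for distance-expanding maps}\label{s:exact}

In this section we assume \eqref{e:mod} and Assumption~A~(i), (iii), and~(iv). Every constant and finite table below can be computed from the algorithms for $X,T,\varphi$ and from $\eta,\lambda,\xi,a_0,b_0,\gamma$.

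\subsection{Reduction to a full shift}
By thinning out a finer net, find a finite $(\xi/4)$-net $G\subseteq\cS$ whose points are more than $\xi/16$ apart. Next find $M$ with $\lambda^M\ge4$ and, for each $z'\in G$, a surjection
\[
c_{z'}\colon T^{-M}(z')\to G\quad\text{with}\quad\rho(y,c_{z'}(y))<\xi/2\ \text{ for all }y.
\]
These exist: by exactness, for large $M$ each of the disjoint balls $B(z,\xi/32)$, $z\in G$, meets $T^{-M}(z')$. By Lemma~\ref{l:pre} they can be found by search.

Put $N(z,z')=\card c_{z'}^{-1}(z)\ge1$, and let $D$ be a common multiple of these numbers. Our alphabet is $A=G\times\{1,\dots,D\}$, and $z(a)$ denotes the first component of a letter $a$. For $a=(z,i)$ and $b=(z',i')$, let $y_{ab}$ be the element of $c_{z'}^{-1}(z)$ with index $i$ modulo $N(z,z')$. Then
\[
\tau_{ab}\coloneqq T_{y_{ab}}^{-M}\colon B(z(b),\xi)\to B(z(a),3\xi/4)
\]
is $\frac14$-Lipschitz. For $x\in A^{\N_0}$ define
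\[
\pi(x)\coloneqq\lim_{k\to\infty}\tau_{x_0x_1}\circ\dots\circ\tau_{x_{k-1}x_k}(z(x_k)),\qquad
\psi(x)\coloneqq S_M\varphi(\pi x)+\log\frac{N(z(x_0),z(x_1))}{D}.
\]
We have $\pi x\in B(z(x_0),\xi)$ and $\pi(ax)=\tau_{ax_0}(\pi x)$. If $x$ and $x'$ share their first $k\ge2$ letters, then
\begin{equation}\label{e:close}
\rho(T^j\pi x,T^j\pi x')\le2\xi\,4^{2-k}\le2^{-k}\quad\text{for }0\le j<M.
\end{equation}
So Subsection~\ref{ss:gibbs} applies with $v_1=Ma_0+D$ and $v_k=M\omega_k$ for $k\ge2$. In particular,
\begin{equation}\label{e:R}
2^{-j}\le R_j\le C\exp(-cj^\gamma).
\end{equation}

\begin{lemma}\label{l:push}
The image of $\nu$ under $\pi$ is the equilibrium state $\mu$ of $T$ and $\varphi$.
\end{lemma}

\begin{proof}
Let $z'=z(x_0)$. As $a$ runs over $A$, the point $y_{ax_0}$ takes each value $y\in c_{z'}^{-1}(z)$ exactly $D/N(z,z')$ times. This cancels the last term of $\psi$. Hence $\cL_\psi(u\circ\pi)=(\cL_\varphi^Mu)\circ\pi$ for $u\in C(X)$. Now apply \eqref{e:limit} to both systems.
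\end{proof}

\begin{lemma}\label{l:sum}
Given the first $N$ letters of $x$ and $1\le k<N$, one can find $\pi x$ to within $2^{1-N}$ and $\sum_{i<k}\psi(\sigma^ix)$ to within $4R_{N-k}$, using $O(N)$ evaluations of precision $N+O(1)$.
\end{lemma}

\begin{proof}
Put $q_{N-1}=z(x_{N-1})$ and $q_i=\tau_{x_ix_{i+1}}(q_{i+1})$. As in \eqref{e:close}, $T^jq_i$ is within $2^{i-N}$ of $T^j\pi\sigma^ix$ for $i\le N-2$ and $j<M$. Replacing $\pi\sigma^ix$ by $q_i$ therefore changes the sum by at most $\sum_{i<k}v_{N-i}\le R_{N-k}$.

The points $T^jq_i$ form one backward orbit of $q_{N-1}$. We follow it by evaluations of type (ii) and precision $p$, taking for $t$ stored ideal points within $\eta/2$ of the points $T^jy_{ab}$. An error $e<\xi/4$ becomes at most $e/\lambda+2^{-p}$ after one step. So $p=N+O(1)$ keeps all errors below $\min\{2^{-N},\xi/4\}$.

These errors contribute at most $kv_N\le R_{N-k}$ to the sum. So do the errors in evaluating $\varphi$, and the logarithms are computed to the same accuracy.
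\end{proof}

\subsection{Conditional probabilities}
Fix a site $v\in\Z$ and a finite set $\Lambda\subset\Z\setminus\{v\}$. For $\ell\ge0$ put $I_\ell=[v-\ell,v+\ell]\cap\Z$ and $W_\ell=I_\ell\setminus\Lambda$. Let $F_\ell^a(x)$ be the $\Gamma_{W_\ell}(\cdot\mid x)$-probability that the letter at $v$ is $a$. The following estimates do not depend on $v$ or $\Lambda$.

\begin{lemma}\label{l:mix}\
\begin{enumerate}
\item[(i)] If $j\ge0$ and $x=y$ on $I_{\ell+j}\setminus W_\ell$, then $\Gamma_{W_\ell}(\cdot\mid y)\ge e^{-4R_j}\,\Gamma_{W_\ell}(\cdot\mid x)$.
\item[(ii)] If $x=y$ on $\Lambda$, then $|F^a_{kj}(x)-F^a_{kj}(y)|\le(1-e^{-4R_0})^k+4R_j$ for all $j,k\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $w,w'\in A^{W_\ell}$ consider
\[
\sum_{i\in\Z}\bigl(\psi(\sigma^ix^w)-\psi(\sigma^ix^{w'})-\psi(\sigma^iy^w)+\psi(\sigma^iy^{w'})\bigr).
\]
The terms with $i>v+\ell$ vanish. For $i<v-\ell-j$, compare $w$ with $w'$; these terms contribute at most $2R_j$ in absolute value. For the remaining $i$, compare $x$ with $y$; these also contribute at most $2R_j$. Thus the ratio of the two probability vectors varies by a factor of at most $e^{4R_j}$, which gives (i).

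(ii) Let $o_\ell$ be the supremum of $|F_\ell^a(x)-F^a_\ell(y)|$ over all $x,y$ that agree on $\Lambda$, and put $\kappa=e^{-4R_0}$. For such $x,y$, resample both on $W_{\ell+j}$. By (i), the two resamplings can be coupled so that they agree on $I_{\ell+j}$ on an event of probability $\kappa$. On this event their values of $F_\ell^a$ differ by at most $4R_j$, again by (i). Since $F^a_{\ell+j}=\Gamma_{W_{\ell+j}}F^a_\ell$, we get $o_{\ell+j}\le(1-\kappa)o_\ell+4\kappa R_j$. Iterate, starting from $o_0\le1$.
\end{proof}

\begin{lemma}\label{l:low}
Fix $\ell$. Given $j\ge1$ and letters on $I_{\ell+j}\setminus W_\ell$, one can compute dyadic numbers $l(a)\ge0$ with $O(j)$ digits such that
\[
\sum_{a\in A}l(a)\ge1-11R_j,\qquad l(a)\le F_\ell^a(x)\ \text{ for every $x$ extending the given letters}.
\]
This takes $O(j)$ evaluations of precision $O(j)$ and $\mathrm{poly}(j)$ further steps.
\end{lemma}

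\begin{proof}
For each of the boundedly many $w\in A^{W_\ell}$, Lemma~\ref{l:sum} gives $\sum_{i=v-\ell-j}^{v+\ell}\psi(\sigma^ix^w)$ to within $4R_j$. As $w$ varies, the terms farther left change by at most $R_j$ in total, and those farther right do not change. After exponentiating and normalizing, we have a probability vector $\widetilde F$ on $A$ with $F^a_\ell(x)\ge e^{-10R_j}\widetilde F(a)$. Round the right side down, losing at most $2^{-j}\le R_j$ in total.
\end{proof}

\subsection{The recursion}
By \eqref{e:R} we can choose a power of two $\eps_0$ so small that
\begin{equation}\label{e:sub}
4\eps_0+\sum_{s\ge1}2^{s+2}\min\{\eps_0,44R_{2^s}\}\le\tfrac12 .
\end{equation}
Choose nonincreasing powers of two $\eps_s$, $s\ge1$, with
\[
\min\{\eps_0,11R_{2^s}\}\le\eps_s\le\min\{\eps_0,44R_{2^s}\}.
\]
Fix a dyadic $\delta>0$ with $\delta\card A\le\eps_0/2$. By Lemma~\ref{l:mix}~(ii), fix $\ell$ such that $F_\ell^a$ varies by at most $\delta$ once the letters on $\Lambda$ are given.

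The procedure $\textsc{Letter}(v,\Lambda,x_\Lambda)$ draws a uniform $U\in[0,1)$, reading its binary digits only when they are needed. It then runs through stages $s=0,1,\dots$. Stage $s$ produces a nonnegative dyadic vector $p_s$ on $A$, with $O(2^s)$ digits, such that
\begin{equation}\label{e:ps}
\sum_ap_s(a)=1-\eps_s,\qquad p_s(a)\le F_\ell^a(x)\ \text{ for every $x$ extending the letters known so far}.
\end{equation}

\smallskip
\emph{Stage $0$.} Apply Lemma~\ref{l:low} with a fixed $j$ for which $11R_j\le\eps_0/2$, filling the unknown sites with an arbitrary letter. The numbers $\max\{l(a)-\delta,0\}$ are lower bounds for $F^a_\ell$ given $x_\Lambda$ alone, and their sum is at least $1-\eps_0$. Decrease them to obtain $p_0$.

\smallskip
\emph{Stage $s\ge1$.} Go through the unknown sites of $I_{\ell+2^s}\setminus I_\ell$ in turn. Give each a letter by a recursive call of \textsc{Letter}, conditioned on $x_\Lambda$ and on the letters obtained so far in the present call. Then apply Lemma~\ref{l:low} with $j=2^s$. The vector $\max\{p_{s-1},l\}$ has sum at least $1-\eps_s$. Choose $p_s$ between $p_{s-1}$ and this vector, with sum exactly $1-\eps_s$.

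\smallskip
At the end of stage $s$, cut $[1-\eps_{s-1},1-\eps_s)$ into intervals of lengths $p_s(a)-p_{s-1}(a)$, where $\eps_{-1}=1$ and $p_{-1}=0$. If $U$ lies in the interval of $a$, return $a$ and forget the auxiliary letters. Otherwise go to the next stage.

The final stage $S$ depends only on $U$, and $\Pr(S>s)=\eps_s$. Put $K=0$ if $S=0$ and $K=2^{S+1}$ otherwise. The call makes at most $K$ direct recursive calls. Apart from these, it uses $O(1+K)$ coin tosses and evaluations, of precision $O(1+K)$. By \eqref{e:R} and \eqref{e:sub},
\begin{equation}\label{e:K}
\mathbb E K\le\tfrac12,\qquad\Pr(K>r)\le C\exp(-cr^\gamma).
\end{equation}

\begin{prop}\label{p:cost}
Make $N$ successive calls of \textsc{Letter}, with arguments that may depend on earlier results, and let $m\ge4N$. Except with probability $Ce^{-cm}$ if $\gamma=1$, and $C\exp(-cm^{\gamma/4})$ in general, they finish after at most $m$ calls in all. In that case they use $O(m)$ coin tosses and $O(m)$ evaluations of precision $O(m)$.
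\end{prop}

\begin{proof}
Number all calls, including recursive ones, in the order in which they start. Give the $i$-th call the $i$-th term of an independent uniform sequence. The corresponding variables $K_i$ are independent copies of $K$.

Suppose that $K_1+\dots+K_m\le3m/4$. Each of the first $m+1$ calls would be one of the $N$ initial calls or a child of one of the first $m$ calls. There are at most $N+3m/4\le m$ such calls, so no call number $m+1$ occurs. The total cost is $O\bigl(\sum_{i\le m}(1+K_i)\bigr)=O(m)$.

It remains to bound $\Pr(K_1+\dots+K_m>3m/4)$ using \eqref{e:K}. If $\gamma=1$, use Chernoff's bound. In general, truncate the $K_i$ at $m^{1/4}$ and use Hoeffding's inequality. This gives $Cm\exp(-cm^{\gamma/4})+\exp(-\sqrt m/8)$.
\end{proof}

\begin{prop}\label{p:correct}
The output of $\textsc{Letter}(v,\Lambda,x_\Lambda)$ has law $\nu(x_v\in\cdot\mid x_\Lambda)$.
\end{prop}

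\begin{proof}
Suppose first that the recursive calls have the correct laws. Run all the stages without looking at $U$. This generates letters on $\Z\setminus W_\ell$ with law $\nu(\cdot\mid x_\Lambda)$, independently of $U$. By \eqref{e:ps} and $\eps_s\to0$, we have $p_s(a)\uparrow F_\ell^a(x)$. So $a$ is returned with probability $\mathbb E_\nu[F_\ell^a\mid x_\Lambda]$. By the DLR property this equals $\nu(x_v=a\mid x_\Lambda)$.

Now replace the calls at recursion depth $k$ by exact draws. By induction on $k$, the modified procedure is correct. It agrees with the true procedure unless the latter reaches depth $k$. By Proposition~\ref{p:cost}, the probability of this tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:A}, \ref{t:B}, and~\ref{t:main}}

\begin{proof}[Proof of Theorems~\ref{t:A} and~\ref{t:main}]
For $v=0,1,2,\dots$ obtain $x_v$ from \textsc{Letter} with $\Lambda=\{0,\dots,v-1\}$. By Proposition~\ref{p:correct} and Lemma~\ref{l:push}, the point $\pi x$ has law $\mu$. Whenever the number $N\ge4$ of letters is a power of two, approximate $\pi x$ by Lemma~\ref{l:sum}. Print the result as $s_n$ for each $n\le N-2$ not yet treated.

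Thus $s_n$ appears after at most $2n+4$ letters, and these approximations use $O(n)$ evaluations in all. Proposition~\ref{p:cost}, with $\gamma=1$ and $m$ a suitable multiple of $n+t$, gives the stated bound. Its constants can be computed, because the law of $K$ is explicit.

For an $n$-bit sampler, take $t=n+O(1)$ with $2^{-t}\diam X\le2^{-n-1}$. Output $s_{n+1}$ if it appears within the budget, and a fixed ideal point otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Condition \eqref{e:mod} holds, so Proposition~\ref{p:rpf} gives uniqueness. Use the same sampler and take $m=C(n+t)^{4/\gamma}$ in Proposition~\ref{p:cost}. Outside the exceptional event, all sites have absolute value $O(m)$ and all precisions are $O(m)$. So the evaluations and the remaining steps take time polynomial in $m$. Truncate as before to get an $n$-bit sampler.
\end{proof}

\section{Rational maps}\label{s:rat}

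Let $f$ and $\varphi$ be as in Theorem~\ref{t:C}, and let $\beta\in(0,1]$ be a rational H\"older exponent of $\varphi$. In this section $|x-y|$ is the chordal distance on $\hC$, and $L\ge2$ is a Lipschitz constant of $f$. Preimages and critical points are counted with multiplicity. The operator $\cL=\cL_\varphi$ acts on bounded functions on $\cJ$. We put $P=P(f|_\cJ,\varphi)$ and $\hL=e^{-P}\cL$. We use two known results.

\begin{prop}[\cite{DU91,Pr90}]\label{p:du}
There are a continuous $h>0$ and a non-atomic probability measure $m_\varphi$ on $\cJ$ such that $\hL^ku\to h\int u\,\mathrm dm_\varphi$ uniformly for each $u\in C(\cJ)$. The equilibrium state is $\mu=h\,m_\varphi$.
\end{prop}

The references assume $\sup_\cJ\varphi<P$. The general case follows by passing to the cohomologous potential $S_k\varphi/k$. Note that $\sup_k\|\hL^k\one\|_\infty<\infty$.

\begin{lemma}[\cite{DPU96}]\label{l:dpu}
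There are $L_0\ge1$ and $p_0>0$ such that, for all $x\in\cJ$, every component of $f^{-k}(B(x,r))$ has diameter at most $CL_0^kr^{p_0}$.
\end{lemma}

We also use that every path in $\hC$ has $(\deg f)^k$ continuous lifts under $f^k$ which, at each time, list the preimages with multiplicity.

\subsection{A metric adapted to the critical orbits}
For $a\in\hC$ put $\delta_a(x,x)=0$ and, for $x\ne y$,
\[
\delta_a(x,y)\coloneqq\frac{|x-y|}{|x-a|+|y-a|+|x-y|}.
\]
This is a metric, known as the Steinhaus transform. It is comparable, with absolute constants, to $\min\{1,|x-y|/|x-a|\}$, and $\delta_a(x,y)\ge|x-y|/6$. Let $V_k$ be the set of critical values of $f^k$, and put $\Delta_k=\max_{b\in V_k}\delta_b$.

\begin{lemma}\label{l:pair}
For $x,y\in\cJ$ and $k\ge1$, the $f^k$-preimages $x_i$ of $x$ and $y_i$ of $y$ can be indexed so that
\begin{enumerate}
\item[(i)] $\sum_i|x_i-y_i|^2\le Ck\,\Delta_k(x,y)^2$;
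\item[(ii)] $\delta_a(x_i,y_i)\le C\max\{\Delta_k(x,y),\delta_{f^k(a)}(x,y)\}$ for all $i$ and all $a\in\hC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix two distinct cycles of period at least $2$, and $r_0\le1$ such that each ball of radius $r_0$ misses one of them. We may assume that $r\coloneqq|x-y|>0$. Put $R=\min\{r_0,\operatorname{dist}(x,V_k)\}$. Then $\Delta_k(x,y)$ is comparable to $\min\{1,r/R\}$.

\smallskip
\emph{Case 1: $r\le R/2$.} The inverse branches $g_i$ of $f^k$ on $B(x,R)$ are univalent and have disjoint images. Put $x_i=g_i(x)$ and $y_i=g_i(y)$. The images omit one of the two cycles. So Koebe's theorem, applied after rotating to $\infty$ the point of that cycle farthest from $x_i$, gives
\[
|x_i-y_i|\le C\,\frac r{R'}\,\operatorname{dist}\bigl(x_i,\hC\setminus g_i(B(x,R'))\bigr)\quad\text{whenever }2r\le R'\le R.
\]
For $R'=R$, the distances on the right are radii of disjoint balls, so the sum of their squares is bounded. This proves (i).

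For (ii), take $R'=\min\{R,|x-f^k(a)|\}$. If $R'<2r$, then $\delta_{f^k(a)}(x,y)\ge c$ and (ii) is trivial. Otherwise $a\notin g_i(B(x,R'))$, and so $\delta_a(x_i,y_i)\le Cr/R'$, which gives (ii).

\smallskip
\emph{Case 2: $r>R/2$.} Now $\Delta_k(x,y)\ge c$, so (ii) holds for any indexing. By Lemma~\ref{l:dpu} there is $s=e^{-Ck}$ such that all components of the $f^k$-preimages of $\overline B(x,s)$ and $\overline B(y,s)$ have diameter at most $(\deg f)^{-k}$. If these two discs meet, join $x$ to $y$ inside their union and pair the endpoints of the lifts. This gives (i).

Otherwise the discs bound an annulus of modulus $O(k)$. With derivatives and area taken in the spherical metric, the density
\[
\varrho(z)=\Bigl(\sum_{f^k(w)=z}\|Df^k(w)\|^{-2}\Bigr)^{1/2}
\]
satisfies $\int\varrho^2=4\pi$. By the length--area inequality, some arc crosses the annulus, avoids $V_k$, and has $\varrho$-length $O(\sqrt k)$. By Minkowski's inequality, the squared lengths of its lifts sum to $O(k)$. Extend the arc to $x$ and $y$ inside the two discs, and pair the endpoints of the lifts.
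\end{proof}

\begin{lemma}\label{l:ball}
There is $\zeta\in(0,1]$ such that $\hL^k\one_{B(a,s)}\le C\max\{s,L^{-k}\}^\zeta$ for all $a\in\hC$, $s>0$, and $k\ge1$.
\end{lemma}

\begin{proof}
Since $m_\varphi$ has no atoms, we can cover $\cJ$ by finitely many open sets, each with indicator dominated by a continuous $\chi$ satisfying $\|h\|_\infty\int\chi\,\mathrm dm_\varphi<1/2$. By Proposition~\ref{p:du} and the Lebesgue number lemma, there are $k_0$ and $s_0>0$ such that
\[
\hL^{k_0}\one_E\le\tfrac12\one_{f^{k_0}(E)}\quad\text{whenever }E\subseteq\cJ\text{ and }\diam E\le s_0.
\]
Starting from $E=B(a,s)\cap\cJ$, we may apply this $j$ times provided that $jk_0\le k$ and $2sL^{jk_0}\le s_0$. Then $\hL^k\one_E\le C2^{-j}$. Take the largest such $j$, or $j=0$ if there is none.
\end{proof}

Pair the preimages as in Lemma~\ref{l:pair}, and put $p_i=\exp(S_k\varphi(x_i)-kP)$. Then $\sum_ip_i\le C$, and $p_i\le CL^{-\zeta k}$ by Lemma~\ref{l:ball}. H\"older's inequality and Lemma~\ref{l:pair}~(i) give
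\[
\sum_ip_i|x_i-y_i|^\beta\le C(kL^{-\zeta k})^{\beta/2}\Delta_k(x,y)^\beta .
\]
Let $s=L^{-\zeta k/4}$. For $x_i\notin B(a,s)$ we have $\delta_a(x_i,y_i)\le|x_i-y_i|/s$. For $x_i\in B(a,s)$ we use Lemma~\ref{l:pair}~(ii) and Lemma~\ref{l:ball}. We obtain $\theta<1$ such that, for all $a$ and $k$,
\begin{equation}\label{e:contr}
\sum_ip_i\,\delta_a(x_i,y_i)^\beta\le C\theta^k\bigl(\Delta_k(x,y)^\beta+\delta_{f^k(a)}(x,y)^\beta\bigr).
\end{equation}

Fix a rational $\tau\in(\theta,1)$ and define a metric on $\cJ$ by
\begin{equation}\label{e:d}
d(x,y)\coloneqq c_0\sum_{j\ge1}\tau^j\sum_{z\text{ critical}}\delta_{f^j(z)}(x,y)^\beta,
\end{equation}
where the rational $c_0>0$ is so small that $d\le1$. Then $|x-y|^\beta\le Cd(x,y)$ and $\Delta_k^\beta\le C\tau^{-k}d$. Let $|u|_d$ be the Lipschitz constant of $u$ for $d$. The $d$-Lipschitz functions form a Banach algebra $\Lip(d)$ with norm $\|u\|_\infty+|u|_d$. They are continuous off a countable set, hence Borel.

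\begin{prop}\label{p:gap}
We have $h\in\Lip(d)$, and $\hL^k$ converges exponentially fast, in operator norm on $\Lip(d)$, to the projection $\Pi u=h\int u\,\mathrm dm_\varphi$.
\end{prop}

\begin{proof}
Summing \eqref{e:contr} over the critical orbits gives $\sum_ip_i\,d(x_i,y_i)\le C(\theta/\tau)^kd(x,y)$. By Lemma~\ref{l:pair}~(i), the weights of $x_i$ and $y_i$ differ by at most $C_k\,d(x,y)$, where $C_k$ depends on $k$. Hence
\begin{equation}\label{e:ly}
|\hL^ku|_d\le C(\theta/\tau)^k|u|_d+C_k\|u\|_\infty .
\end{equation}
So the powers of $\hL$ are uniformly bounded on $\Lip(d)$, and $h=\lim\hL^k\one$ belongs to $\Lip(d)$.

We claim that $\|\hL^ku-\Pi u\|_\infty\to0$ uniformly over the unit ball of $\Lip(d)$. Given $\eps>0$, cut the series \eqref{e:d} so that its tail is at most $\eps$. Take a continuous $\chi\colon\cJ\to[0,1]$ with $\int\chi\,\mathrm dm_\varphi<\eps$ that equals $1$ near the finitely many points $f^j(z)$ that remain. On $\{\chi<1\}$ we have $d(x,y)\le C_\eps|x-y|^\beta+\eps$. Let $\widetilde u(x)$ be
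\[
\inf\{u(y)+C_\eps|x-y|^\beta:\chi(y)<1\},
\]
truncated to $[-1,1]$. Then $|u-\widetilde u|\le\eps+2\chi$. The functions $\widetilde u$ lie in a compact subset of $C(\cJ)$, on which the convergence in Proposition~\ref{p:du} is uniform. So $\limsup_k\sup_u\|\hL^ku-\Pi u\|_\infty\le C\eps$, which proves the claim.

Now apply \eqref{e:ly} to $\hL^ju-\Pi u$, taking first $k$ and then $j$ large. This shows that $\|\hL^k-\Pi\|\to0$. The rate is exponential because $\hL^k-\Pi=(\hL-\Pi)^k$.
\end{proof}

\subsection{An unbiased estimate of the eigenfunction}
Put $\eps=1/100$. For $m,k\in\N$ define
\[
H=\cL^k\one,\qquad Qv=\frac{\cL^m(Hv)}{\cL^mH}.
\]
The operator $Q$ is Markov. Its transition probabilities $Q(x,z)$, $z\in f^{-m}(x)$, depend on boundedly many values of $\varphi$. For a base point $x_0\in\cJ$, let $w$ and $1+u$ be the functions $\cL^mH/H$ and $h/H$, each divided by its value at $x_0$.

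By Proposition~\ref{p:gap}, the operator $v\mapsto\hL^m(hv)/h$ contracts $|\cdot|_d$ by the factor $\eps/2$ when $m$ is large. Also $e^{-kP}H\to h$ in $\Lip(d)$ as $k\to\infty$. We can therefore fix $m$ and then $k$ so that, for every choice of $x_0$,
\begin{equation}\label{e:small}
|Qv|_d\le\eps|v|_d\ \text{ for all }v\in\Lip(d),\qquad|w|_d\le\eps^2,\qquad|u|_d\le\eps .
\end{equation}
The equation $\hL^mh=h$ reads $w\,(1+Qu)=(1+Qu(x_0))(1+u)$. Subtracting its values at two points gives
\begin{equation}\label{e:fix}
\begin{aligned}
u(x)-u(y)={}&(w(x)-w(y))(1+Qu(x))+w(y)(Qu(x)-Qu(y))\\
&-(u(x)-u(y))\,Qu(x_0).
\end{aligned}
\end{equation}

A \emph{state} is a triple $(x,y,r)$ with $x,y\in\cJ$ and a rational $r\in(0,2]$ such that $d(x,y)\le r$. Its \emph{value} is
\[
U(x,y,r)\coloneqq\frac{u(x)-u(y)}{\eps r}\in[-1,1].
\]
In particular $u(z)=\eps U(z,x_0,1)$.

\begin{lemma}\label{l:poly}
The value of a state $(x,y,r)$ is a polynomial of degree at most $2$ in the values of boundedly many states $(x',y',r')$. These satisfy $r'\ge\eps r$, and $x',y'$ are among $x,y,x_0$ and their $f^m$-preimages. The absolute values of the coefficients sum to less than $1/10$. The coefficients are expressed through $Q$, $w$, and approximations of $d$, without reference to $h$ or $P$.
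\end{lemma}

\begin{proof}
Divide \eqref{e:fix} by $\eps r$. In the first and third terms substitute $Qu(\cdot)=\eps\sum_zQ(\cdot,z)U(z,x_0,1)$. By \eqref{e:small}, their coefficients have total size at most $\eps+\eps^2$ and $\eps$, respectively.

For the second term, \eqref{e:small} and Kantorovich duality give a coupling of $Q(x,\cdot)$ and $Q(y,\cdot)$ whose $d$-cost is at most $\eps r$. For $z\in f^{-m}(x)$ and $z'\in f^{-m}(y)$ choose a rational $r_{zz'}$ with
\[
d(z,z')+\eps r\le r_{zz'}\le d(z,z')+2\eps r\le2.
\]
Choose rational probability vectors within $\eps r/4$ of $Q(x,\cdot)$ and of $Q(y,\cdot)$ in $\ell^1$. Let $(q_{zz'})$ be an optimal coupling of these for the cost $r_{zz'}$; it is the solution of a linear program of bounded size. Its cost is at most $\eps r+2\eps r+\eps r=4\eps r$. Now
\[
\frac{Qu(x)-Qu(y)}{\eps r}=\sum_{z,z'}\frac{q_{zz'}r_{zz'}}r\,U(z,z',r_{zz'})+\sum_z\frac{e_z}r\,U(z,x_0,1),
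\]
where the $e_z$ are the rounding errors of the two vectors, so that $\sum|e_z|\le\eps r/2$. Since $w\le1+\eps^2$, the second term contributes at most $5\eps$. The total is at most $8\eps<1/10$.
\end{proof}

Define a random variable $\widehat U(x,y,r)\in\{-1,0,1\}$ recursively. Select a monomial from Lemma~\ref{l:poly} with probability equal to the absolute value of its coefficient. Return the sign of that coefficient times the product of independent recursive estimates of its factors. If no monomial is selected, return $0$.

Each call has at most two children, and it has none with probability at least $9/10$. So the recursion is almost surely finite. If the calls at depth $j$ return the true values instead, then the output has mean $U(x,y,r)$, by induction on $j$. All these outputs lie in $[-1,1]$. Letting $j\to\infty$ gives
\begin{equation}\label{e:unb}
\mathbb E\,\widehat U(x,y,r)=U(x,y,r).
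\end{equation}

\subsection{Proof of Theorem~\ref{t:C}}

\begin{proof}
We first use exact real arithmetic. From a point $x$, propose $z$ with law $Q(x,\cdot)$, and accept it with probability $(1+\eps\widehat U(z,x_0,1))/2$. Repeat until a proposal is accepted. By \eqref{e:unb}, the accepted point has law proportional to $Q(x,z)(1+u(z))$, that is, to $e^{S_m\varphi(z)}h(z)$. So we have made one step of the Markov chain with operator $v\mapsto\hL^m(hv)/h$.

By Proposition~\ref{p:gap}, $O(n)$ steps from $x_0$ give a law within $2^{-n-2}$ of $\mu$. Each proposal is accepted with probability at least $0.49$, so $O(n)$ proposals suffice except with probability $2^{-n-5}$. Among the first $j$ calls of the estimator, the number that have children is dominated by a binomial variable with parameters $j$ and $1/10$. The count in Proposition~\ref{p:cost} and Chernoff's bound then show that $O(n)$ calls suffice except with probability $2^{-n-4}$. If this budget is exceeded, we stop and output $x_0$.

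Within the budget we use $O(n)$ values of $\varphi$. All points met lie in $f^{-i}(x_0)$ with $i\le N_1=O(n)$, and all states have $r\ge2^{-O(n)}$. Hence $d$ is needed only to accuracy $2^{-O(n)}$, and the series \eqref{e:d} can be cut at some $N_2=O(n)$. None of these bounds depends on $x_0$. It remains to pass to finite precision.

\smallskip
\emph{The base point.} Fix a repelling periodic point and a small disc on which the local inverse $g$ of its return map is a contraction. Fix an iterated preimage $z_0$ of the periodic point that lies in this disc and differs from it. The points $g^j(z_0)\in\cJ$ with $j\le Cn$ are $2^{-O(n)}$-separated. The set $V_{N_1+N_2}$ has $O(n)$ elements. So for large $C$, one of these points is at distance at least $2^{-O(n)}$ from $V_{N_1+N_2}$. We find such a point by numerical comparison and take it as $x_0$.

Since $f$ is Lipschitz, every point met by the algorithm is then at distance at least $2^{-O(n)}$ from $V_{N_2}$. Thus the required values of $d$ can be computed from $O(n)$ digits of those points and of the critical orbits.

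\smallskip
\emph{The preimages.} The roots of a polynomial of fixed degree can be found to $p$ digits, from $O(p)$ digits of its coefficients, in polynomial time (see e.g.\ \cite{Pa02}). Start from a $2^{-p}$-approximation of $x_0$, and let the children of each point be $2^{-p}$-approximations of its preimages. This defines a tree, which we build only as far as the algorithm visits it.

Join $x_0$ to the root by a shortest arc. Given the path that ends at a node, lift it under $f$ and join the end of each lift to the corresponding child by a shortest arc. The initial points of the paths of depth $i$ list $f^{-i}(x_0)$. The map $f^i$ sends each such path into $B(x_0,2L^i2^{-p})$. By Lemma~\ref{l:dpu}, each node of depth $i\le N_1$ is within $CL_0^i(2L^i2^{-p})^{p_0}$ of its true preimage. So any accuracy $2^{-O(n)}$ is reached with $p=O(n)$.

\smallskip
\emph{Conclusion.} Since $\varphi$ is H\"older, we get $Q$, $w$, and $d$ to any accuracy $2^{-O(n)}$. We can therefore make valid rational choices in Lemma~\ref{l:poly}, and compute all coefficients and probabilities to within $2^{-Cn}$ for any prescribed $C$. Couple the resulting run with the exact run that makes the same rational choices. There are $O(n)$ random decisions, so for large $C$ the two runs agree except with probability $2^{-n-4}$, and their outputs are then within $2^{-n-2}$. As $\diam\hC=2$, the errors add up to less than $2^{-n}$. Each of the $O(n)$ calls takes time polynomial in $n$.
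\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{Proof of Theorem~\ref{t:D}}

\begin{proof}
On $X=\{0,1\}^{\N_0}$ let $\rho(x,y)=2^{-k}$, where $k$ is the first index at which $x$ and $y$ differ. Put $\varphi(x)=x_0\log3$. For a finitely supported function $b$ from nonempty binary words to $\{0,1\}$, define
\[
(Tx)_k=x_{k+1}+b(x_0\dots x_k)\pmod 2 .
\]
These maps satisfy Assumption~A with $\eta=1/4$, $\lambda=2$, and $\xi=1/2$. The itinerary map $\iota_t(x)=(T^tx)_0$ is an isometry conjugating $T$ to the shift. Under the equilibrium state $\mu$, the $\iota_t$ are independent and equal $1$ with probability $3/4$.

The indicator of a union of cylinders of length $n$ is $2^{n-1}$-Lipschitz. So an $n$-bit sampler gives every such set its correct measure up to an error of $1/2$. A sampler with $r$ coin tosses meets at most $2^r$ of these cylinders. Hence $2^r(3/4)^n\ge1/2$, and $r\ge n/3$ for large $n$.

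Now let $m=\lfloor n/3\rfloor$. Let $E$ be the set of $x$ such that
\begin{enumerate}
\item[(a)] $x,Tx,\dots,T^{m-1}x$ have distinct prefixes of length $m$, and
\item[(b)] at least $5m/8$ of $\iota_{2m}(x),\dots,\iota_{3m-1}(x)$ equal $1$.
\end{enumerate}
This is a union of cylinders of length $n$, and $\mu(E)\ge1-m^2(3/4)^m-e^{-m/32}$.

Choose $b$ by independent fair coins on the words of length at most $3m$, and let it vanish on longer words. An evaluation of $T$ at a point $y$, or of an inverse branch with value $y$, depends only on the values of $b$ on prefixes of $y$. Call these prefixes \emph{explored}. Suppose that the algorithm makes fewer than $m$ evaluations. Condition on its coins and on the explored values. Its output $x$ is then fixed, and the unexplored values are still independent fair bits.

Let $w_{i,t}$ be the prefix of $T^ix$ of length $t-i$. By the definition of $T$,
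\[
\iota_t(x)=x_t+\sum_{i<t}b(w_{i,t})\pmod2 .
\]
Reveal the values $b(w_{i,t})$, $i<t$, in rounds $t=1,2,\dots$. The words of round $t$ are determined by the earlier rounds, and the rounds before $2m$ decide (a).

If (a) holds, then some $T^jx$ with $j<m$ has an unexplored prefix of length $m$. For $2m\le t<3m$, the word $w_{j,t}$ extends this prefix, so it is unexplored too. It also differs from every other word $w_{i,t'}$ with $t'\le t$. Indeed, equal lengths force $i<j$, and then the prefixes of length $m$ differ by (a). Thus $\iota_t(x)$ is a fair bit given the earlier rounds.

So the output lies in $E$ with probability at most $e^{-m/32}$, on average over $b$ and hence for some $b$. For large $n$, the algorithm is not an $n$-bit sampler for that $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:E}}

\begin{proof}[Proof of Theorem~\ref{t:E}~(i)]
Put $\beta=\alpha/4$, and write $\mu_\varphi$ for the equilibrium state of $\varphi$. We use standard consequences of the spectral gap on $C^{0,\beta}$ (see \cite[Chapters~5 and~6]{PU10}). For Lipschitz $u$, the function $\varphi\mapsto\int u\,\mathrm d\mu_\varphi$ is analytic on $C^{0,\beta}$. Its derivative in the direction $g$ is
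\begin{equation}\label{e:resp}
\sum_{k\ge0}\Cov(u\circ T^k,g)+\sum_{k\ge1}\Cov(u,g\circ T^k),
\end{equation}
with covariances taken under $\mu_\varphi$. Moreover $|\Cov(v,v'\circ T^k)|\le C\theta^k\|v\|_{C^{0,\beta}}\|v'\|_\infty$. The constants $C$ and $\theta<1$ are locally uniform in $\varphi\in C^{0,\beta}$. By compactness they are uniform on bounded subsets of $C^{0,\alpha}$.

\smallskip
\emph{Upper bound.} Let $\varphi$ and $g$ be bounded in $C^{0,\alpha}$, with $\|g\|_\infty\le\delta\le1/2$, and let $u$ be $1$-Lipschitz. Choose $K=O(\log(1/\delta))$ with $\theta^K\le\delta$. The first $K$ terms of the first sum in \eqref{e:resp} add up to $\Cov(S_Ku,g)$. This is $O(\delta\sqrt K)$, since $S_Ku$ has variance $O(K)$. The other terms add up to $O(\delta)$. Integrating along the segment from $\varphi$ to $\varphi+g$ gives
\begin{equation}\label{e:stab}
W_\rho(\mu_\varphi,\mu_{\varphi+g})\le C\delta\sqrt{\log(1/\delta)}.
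\end{equation}
Evaluate $\varphi$ to within $r^\alpha$ on an $r$-net with $O(r^{-d})$ points, obtaining values $a_s$. The function $\widetilde\varphi(x)=\min_s(a_s+\rho(x,s)^\alpha)$ has H\"older constant at most $1$ and is within $3r^\alpha$ of $\varphi$. By Theorem~\ref{t:main}, its equilibrium state can be computed with no further evaluations of $\varphi$. By \eqref{e:stab}, it suffices to take $r^\alpha=c\,2^{-n}/\sqrt n$.

\smallskip
\emph{Lower bound.} Answer every evaluation of $\varphi$ by $0$, and suppose that the algorithm stops after $q$ of them. Let $K_0$ be a large constant, and let $K\ge K_0$ be minimal with $2^{dK}\ge2q$. At least half of the open dyadic cubes of side $2^{-K}$ contain no queried point. Call these cubes \emph{free}.

Put $\delta=2^{-\alpha K}$ and $u(x)=\cos2\pi x_1$. On each free cube $Q$ let $g=\pm\frac12\delta2^K\operatorname{dist}(\cdot,\partial Q)$, with the sign of $S_Ku$ at the center of $Q$. Let $g=0$ elsewhere. Then $g$ is an admissible potential that is consistent with all the answers, and $\|g\|_{C^{0,\beta}}=O(\delta^{3/4})$.

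We estimate \eqref{e:resp} at $\varphi=0$, where $\mu_0$ is Lebesgue measure. The second sum vanishes, because $g\circ T^k$ has only even frequencies. For $k\ge K$, integration by parts gives $|\int(u\circ T^k)\,g|\le C\delta2^{K-k}$. The function $S_Ku$ varies by $O(1)$ on each cube. By the central limit theorem for lacunary series, $|S_Ku|\ge c\sqrt K$ on a set of measure at least $3/4$. So free cubes of total measure at least $1/4$ meet this set, and $\int gS_Ku\ge c\delta\sqrt K-C\delta$.

The second-order remainder is $O(\delta^{3/2})$. Hence $W_\rho(\mu_0,\mu_g)\ge c\delta\sqrt K$ if $K_0$ is large. The output must be within $2^{-n}$ of both measures, so $2^{\alpha K}\ge c\,2^n\sqrt K$. For large $n$ this gives first $K\ge cn$, and then $2^{\alpha K}\ge c\,2^n\sqrt n$. By the minimality of $K$, we conclude that $q\ge c(2^n\sqrt n)^{d/\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}~(ii)]
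Run the $n'$-bit sampler of Theorem~\ref{t:B} with $n'=n+\mathrm{poly}(|w|)$, and evaluate $u_w$ at its output to $n+2$ digits. The mean of the result is within $2^{-n}$ of $\int u_w\,\mathrm d\mu$. After an affine rescaling, this mean is a sum of polynomial-time nonnegative integers over all coin sequences of a fixed polynomial length. So it is given by a $\#\mathrm P$ function.

For hardness we embed Friedman's construction \cite{Fr84}. Fix a polynomial-time $C^\infty$ function $\chi\colon[0,1]\to[0,1]$ with support in $[1/4,3/4]$ and integral $1/4$. For binary strings $w,a$ of length $k\ge1$, let $I_w$ and $I_{w,a}$ be the dyadic intervals with addresses $0^k1w$ and $0^k1wa$. If $w$ encodes a Boolean formula in $k$ variables and $a$ satisfies it, let $G$ equal $2^{-k^2}\chi$, rescaled to $I_{w,a}$. Let $G=0$ elsewhere. Then $G\colon\R/\Z\to[0,1/2]$ is polynomial-time and $C^\infty$, and
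\[
\int_{I_w}G=2^{-k^2-3k-3}\card\{a:a\text{ satisfies }w\}.
\]

Let $T(x,y)=(3x,3y)$ and $\varphi(x,y)=\log(1+G(x)\cos2\pi y)$. Over the three solutions of $3y'=y$ we have $\sum\cos2\pi y'=0$ and $\sum\cos^22\pi y'=3/2$. Hence $\cL_\varphi\one=9$, and $\mu$ is fixed by the dual of $\cL_\varphi/9$. On functions of $x$ alone this operator averages over the three preimages, so the first marginal of $\mu$ is Lebesgue measure. Applying the operator to $v(x)\cos2\pi y$ gives
\[
\int v(x)\cos2\pi y\,\mathrm d\mu=\frac12\int v\,G\,\mathrm dx .
\]
Let $v_w$ be the piecewise linear function that equals $1$ on $I_w$ and falls to $0$ at distance $2^{-3k-6}$ from $I_w$. Then $v_wG=\one_{I_w}G$, and the family $u_w(x,y)=v_w(x)\cos2\pi y$ is feasible. Thus $O(k^2)$ digits of $\int u_w\,\mathrm d\mu$ determine the number of satisfying assignments of $w$.
\end{proof}

\end{document}
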